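\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3.5cm,right=3cm,bottom=3.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\I}{\mathrm{i}}
\newcommand{\Tr}{\,\mathrm{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hyp}[4]{\,{}_2F_1\Big(\genfrac{}{}{0pt}{}{#1,\;#2}{#3}\Big|#4\Big)}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\begin{center}
{\Large\textbf{Solution of the Fredholm equation of the self-dual\\[0.5ex]
$\Phi^4_4$-model by two Beta integrals}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{2ex}\hrule\vspace*{2ex}

\noindent\textbf{Abstract}\\
The planar sector of the self-dual $\Phi^4$-model on four-dimensional Moyal
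space is governed by a Fredholm equation. Grosse, Hock and Wulkenhaar showed
that for every coupling $\lambda>-\frac1\pi$ a hypergeometric function solves
it. We give a short elementary proof. The equation says that the Taylor
coefficients of its solution are $\lambda$ times its moments. For the
hypergeometric function every moment is a product of two Beta integrals, and
the equation reduces to the reflection formula of the Gamma function. The
range of convergence of the same two integrals gives the spectral dimension
$4-\frac2\pi\arcsin(\lambda\pi)$.

\vspace*{2ex}\hrule\vspace*{2ex}

\noindent Keywords: Solvable models, noncommutative QFT, hypergeometric
functions, moments

\section{Introduction}

Interacting quantum field theories in four dimensions rarely admit explicit
formulae. One exception is the planar sector of the $\Phi^4$-model on Moyal
space with harmonic term \cite{GW05}. At its self-dual point this is a matrix
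model with action $V\Tr(E\Phi^2+\frac\lambda4\Phi^4)$, and the eigenvalues of
$E$ have density $\varrho_0(x)=x$ in the large-$V$ limit. The planar two-point
function obeys a closed non-linear equation \cite{GW14}. In \cite{GHW-all} its
solution was written as an explicit integral in terms of a deformed density
$J$, which has to satisfy
\begin{align}\label{Fred}
J(x)=x-\lambda x^2\int_0^\infty\!\!dt\;
\frac{J(t)}{(t+\mu^2)^2(t+\mu^2+x)}\;,\qquad x\geq0 .
\end{align}
The constant $\mu>0$ reflects the choice of renormalisation. Grosse, Hock and
Wulkenhaar then found $J$:

\begin{thrm}[\cite{GHW}]\label{main}
Let $\mu>0$ and $\lambda>-\frac1\pi$. Put
\begin{align}\label{alpha}
\alpha_\lambda:=\begin{cases}
\frac1\pi\arcsin(\lambda\pi)&\text{for }-\frac1\pi<\lambda\leq\frac1\pi,\\[0.5ex]
\frac12+\frac{\I}{\pi}\operatorname{arcosh}(\lambda\pi)
&\text{for }\lambda\geq\frac1\pi .
\end{cases}
\end{align}
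Then the real function
\begin{align}\label{sol}
J(x)=x\hyp{\alpha_\lambda}{1-\alpha_\lambda}{2}{-\frac{x}{\mu^2}}
\end{align}
solves \eqref{Fred}, with absolutely convergent integral. It satisfies
$\frac{J(x)}{x(\mu^2+x)}\in L^2(\mathbb{R}_+)$, and it is the only solution
with this property.
\end{thrm}

There are two proofs in \cite{GHW}. The first, also presented in \cite{Hock},
constructs a second-order differential operator that passes through the
integral. The spectrum of the integral operator is then used to deduce a
hypergeometric differential equation, and $\alpha_\lambda$ is fixed by a
further integral, evaluated with a contiguous relation and two tabulated
formulae. The second proof verifies \eqref{sol} with the convolution theorem
for Meijer-G functions and a connection formula for ${}_2F_1$.

In this paper we prove Theorem~\ref{main} by exchanging the order of one double
integral and summing a geometric series. We need Euler's integral for
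${}_2F_1$, the Beta integral and the reflection formula, and no other property
of special functions. One calculation covers real and complex $\alpha_\lambda$.
It also gives the spectral dimension, for which \cite{GHW} invokes a separate
monotonicity theorem of Ponnusamy and Vuorinen.

The integrals that we meet are classical; our contribution is the short route
from them to Theorem~\ref{main}. After a Pfaff transformation,
Lemma~\ref{lem:mom} is a case of \cite[\S7.512.4]{GR}, one of the tabulated
formulae used in \cite{GHW}. It expresses the known fact that a product of two
independent Beta variables has a hypergeometric density, see e.g.\
\cite{Dunkl}. The form \eqref{Abel} of Euler's integral is discussed by
Koornwinder \cite{Koo}. Closest in method is the work of Karp and Prilepkina
\cite[Thm.~2]{KP}, who identify Stieltjes transforms of Meijer-G densities by
comparing moments with Taylor coefficients. Proposition~\ref{prop} can also be
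obtained by transforming a special case of a formula of Karp and Sitnik
\cite[Lemma~2]{KS}. Finally, the derivative of \eqref{sol} is the Legendre
function $P_{-\alpha_\lambda}(1+2x/\mu^2)$, and the derivative of \eqref{Fred}
is a subtracted version of Mehler's integral equation for it \cite{Mehler}.
Yafaev \cite{Yaf} derives Mehler's equation from a commuting differential
operator. None of these results is assumed below.

In sec.~\ref{sec:mom} we compute the moments and deduce that \eqref{sol} solves
\eqref{Fred}. The spectral dimension is read off in sec.~\ref{sec:dim}.
Appendix~\ref{app} contains the $L^2$-statements of Theorem~\ref{main}, which
are not needed for the rest.

\section{Solution via moments}\label{sec:mom}

The substitution $J(x)\mapsto\mu^{-2}J(\mu^2x)$ reduces Theorem~\ref{main} to
$\mu=1$, which we assume from now on. We write
$(a)_n=a(a+1)\cdots(a+n-1)$. For complex $\alpha$ with $|\Re\alpha|<1$ consider
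\begin{align}\label{series}
J_\alpha(x):=x\hyp{\alpha}{1-\alpha}{2}{-x}
=x\sum_{n=0}^\infty\frac{(\alpha)_n(1-\alpha)_n}{n!\,(n+1)!}\,(-x)^n ,
\end{align}
where the series applies to $|x|<1$. Euler's integral
\cite[Thm.~2.2.1]{AAR} gives the holomorphic continuation to $\Re x>-1$,
\begin{align}\label{Euler}
J_\alpha(x)=C_\alpha\,x\int_0^1\!du\;
\frac{(1-u)^\alpha}{u^\alpha(1+xu)^\alpha}\;,\qquad
C_\alpha:=\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)}\;.
\end{align}
For $x=t>0$ we put $s=tu$ and get
\begin{align}\label{Abel}
J_\alpha(t)=C_\alpha\int_0^t\!ds\;\frac{(t-s)^\alpha}{s^\alpha(1+s)^\alpha}\;.
\end{align}
The Beta integral \cite[\S1.1]{AAR} will be used in the form
\begin{align}\label{Beta}
\int_0^\infty\!\!dr\;\frac{r^{p-1}}{(c+r)^{p+q}}
=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)}\,c^{-q}
\qquad\text{for } c,\ \Re p,\ \Re q>0 .
\end{align}
For real $p>0$ and $q\leq0$ its left side is $+\infty$.

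\begin{lemma}\label{lem:mom}
Let $|\Re\alpha|<1$ and let $z$ be real with
$z>\max(-\Re\alpha,\Re\alpha-1)$. Then, with absolute convergence,
\begin{align}\label{mom}
M_\alpha(z):=\int_0^\infty\!\!dt\;\frac{J_\alpha(t)}{(1+t)^{z+2}}
=\frac{\Gamma(z+\alpha)\,\Gamma(z+1-\alpha)}{\Gamma(z+1)\,\Gamma(z+2)}\;.
\end{align}
If $\alpha$ is real, then $J_\alpha(t)>0$ for $t>0$, and the integral is
$+\infty$ for all other real $z$.
\end{lemma}

\begin{proof}
Insert \eqref{Abel}, exchange the integrals and put $t=s+r$. Then apply
\eqref{Beta} twice:
\begin{align*}
M_\alpha(z)
&=C_\alpha\int_0^\infty\!\frac{ds}{s^\alpha(1+s)^\alpha}
\int_0^\infty\!\!dr\;\frac{r^\alpha}{(1+s+r)^{z+2}}\\
&=C_\alpha\,\frac{\Gamma(1+\alpha)\Gamma(z+1-\alpha)}{\Gamma(z+2)}
\int_0^\infty\!\!ds\;\frac{s^{-\alpha}}{(1+s)^{z+1}}\\
&=C_\alpha\,\frac{\Gamma(1+\alpha)\Gamma(z+1-\alpha)}{\Gamma(z+2)}\cdot
\frac{\Gamma(1-\alpha)\Gamma(z+\alpha)}{\Gamma(z+1)}\;.
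\end{align*}
This is \eqref{mom}. For real $\alpha$ both $C_\alpha$ and the integrand are
positive. The exchange is then allowed for every real $z$, and the result is
finite exactly when $z+1-\alpha>0$ and $z+\alpha>0$. For complex $\alpha$ the
modulus of the integrand is the integrand for $\Re\alpha$, so Fubini's theorem
applies in the stated range.
\end{proof}

\begin{prop}\label{prop}
If $|\Re\alpha|<1$ and $\sin(\alpha\pi)=\lambda\pi$, then $J_\alpha$ solves
\eqref{Fred} for $\mu=1$.
\end{prop}

\begin{proof}
The reflection formula gives $\lambda=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}$,
read as $0$ for $\alpha=0$. Lemma~\ref{lem:mom} applies to every integer
$z=n\geq1$ and yields
\[
\lambda M_\alpha(n)=\frac{(\alpha)_n(1-\alpha)_n}{n!\,(n+1)!}\;.
\]
These are the coefficients in \eqref{series}. For $|x|<1$ we expand
$\frac1{1+t+x}$ into a geometric series and obtain
\[
x-\lambda x^2\int_0^\infty\!\!dt\;\frac{J_\alpha(t)}{(1+t)^2(1+t+x)}
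=x+x\sum_{n=1}^\infty\lambda M_\alpha(n)\,(-x)^n=J_\alpha(x).
\]
Termwise integration is allowed because $J_\alpha(t)/(1+t)^3$ is integrable,
by Lemma~\ref{lem:mom} with $z=1$. For the same reason the integral on the left
converges absolutely and is holomorphic on $\Re x>-1$. The identity theorem
extends the equation to this half plane.
\end{proof}

The number \eqref{alpha} satisfies $\sin(\alpha_\lambda\pi)=\lambda\pi$ and
$-\frac12<\Re\alpha_\lambda\leq\frac12$. Hence \eqref{sol} solves \eqref{Fred}
for all $\lambda>-\frac1\pi$. It is real because $\overline{\alpha_\lambda}$
equals $\alpha_\lambda$ or $1-\alpha_\lambda$, so that the coefficients in
\eqref{series} are real.

\subsection{Spectral dimension}\label{sec:dim}

Following \cite{GHW}, the spectral dimension $D$ of a positive density $J$ is
the infimum of all $p$ for which $J(t)(1+t)^{-p/2}$ is integrable over
$\mathbb{R}_+$. Rescaling by $\mu^2$ does not affect it.

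\begin{cor}
For $-\frac1\pi<\lambda\leq\frac1\pi$ the function \eqref{sol} is positive for
$x>0$, and $D=4-\frac2\pi\arcsin(\lambda\pi)$.
\end{cor}

\begin{proof}
Here $\alpha_\lambda$ is real and at most $\frac12$. By Lemma~\ref{lem:mom},
$M_{\alpha_\lambda}(\frac p2-2)$ is finite if and only if
$\frac p2-2>-\alpha_\lambda$.
\end{proof}

\section{Outlook}

Formula \eqref{mom} is the spectral zeta function of the deformed density. Its
values at the positive integers solve the Fredholm equation, and its first pole
gives the dimension. The reduction of the two-point function to \eqref{Fred} in
\cite{GHW-all} and the comparison with perturbation theory in \cite{GHW} are
separate results, which we have not revisited.

Proposition~\ref{prop} covers a wider strip than Theorem~\ref{main} requires,
and this shows that the $L^2$-condition cannot be omitted. For
$-\frac1\pi<\lambda<0$ the parameter $\alpha=-1-\alpha_\lambda$ lies in
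$(-1,-\frac12)$ and also satisfies $\sin(\alpha\pi)=\lambda\pi$. It gives a
second positive solution of \eqref{Fred}, of spectral dimension
$6+2\alpha_\lambda>5$. We do not know whether this solution has a meaning for
the quantum field theory.

\appendix

\section{On the uniqueness of the solution}\label{app}

We finish the proof of Theorem~\ref{main}, again for $\mu=1$. Put
$\kappa=\max(0,-\Re\alpha_\lambda)<\frac12$. For $x\geq0$ and $0\leq u\leq1$ we
have $|(1+xu)^{-\alpha_\lambda}|\leq(1+x)^\kappa$. By \eqref{Euler}, the
function $\frac{J_{\alpha_\lambda}(x)}{x(1+x)}$ is bounded by a multiple of
$(1+x)^{\kappa-1}$, so it belongs to $L^2(\mathbb{R}_+)$.

For uniqueness we follow the idea of Seiringer's appendix to \cite{GHW}: the
symmetrised kernel is positive and has norm at most $\pi$. We replace the
spectral analysis given there by the textbook proof of Hilbert's inequality
\cite[Ch.~IX]{HLP}.

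Write the difference of two solutions as $x(1+x)\psi(x)$ with
$\psi\in L^2(\mathbb{R}_+)$, and put $h(x)=\frac{x}{1+x}\psi(x)$. Then
\eqref{Fred} gives
\begin{align}\label{hom}
\psi(x)=-\frac{\lambda x}{1+x}\int_0^\infty\!\!dt\;\frac{h(t)}{1+x+t}\;.
\end{align}
Multiplying by $\overline{\psi(x)}$ and integrating,
\[
\|\psi\|^2=-\lambda Q,\qquad
Q:=\int_0^\infty\!\!\int_0^\infty\!\!dx\,dt\;
\frac{\overline{h(x)}\,h(t)}{1+x+t}\;.
\]
We have $2|h(x)h(t)|\leq|h(x)|^2\sqrt{x/t}+|h(t)|^2\sqrt{t/x}$, and
$\int_0^\infty dt\,\frac{\sqrt{x/t}}{x+t}=\pi$ by \eqref{Beta}. Therefore $Q$
converges absolutely and $|Q|\leq\pi\|h\|^2\leq\pi\|\psi\|^2$. Inserting
$\frac1{1+x+t}=\int_0^\infty dr\,e^{-r(1+x+t)}$ shows that
\[
Q=\int_0^\infty\!\!dr\;e^{-r}\,
\Big|\int_0^\infty\!\!dt\;e^{-rt}h(t)\Big|^2\geq0 .
\]
Thus $\|\psi\|^2\leq\max(0,-\lambda\pi)\,\|\psi\|^2$. For $\lambda>-\frac1\pi$
this forces $\psi=0$ almost everywhere, and then everywhere by \eqref{hom}.
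\hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions},
Cambridge University Press, 1999.

\bibitem{Dunkl} C.~F.~Dunkl, Products of Beta distributed random variables,
arXiv:1304.6671.

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals,
Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{GHW-all} H.~Grosse, A.~Hock and R.~Wulkenhaar, Solution of all quartic
matrix models, arXiv:1906.04600.

\bibitem{GHW} H.~Grosse, A.~Hock and R.~Wulkenhaar, Solution of the self-dual
$\Phi^4$ QFT-model on four-dimensional Moyal space (with an appendix by
R.~Seiringer), \emph{JHEP} 01 (2020) 081, arXiv:1908.04543.

\bibitem{GW05} H.~Grosse and R.~Wulkenhaar, Renormalisation of $\phi^4$-theory
on noncommutative $\mathbb{R}^4$ in the matrix base, \emph{Commun.\ Math.\
Phys.} 256 (2005) 305--374.

\bibitem{GW14} H.~Grosse and R.~Wulkenhaar, Self-dual noncommutative
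$\phi^4$-theory in four dimensions is a non-perturbatively solvable and
non-trivial quantum field theory, \emph{Commun.\ Math.\ Phys.} 329 (2014)
1069--1130, arXiv:1205.0465.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hock} A.~Hock, \emph{Matrix Field Theory}, PhD thesis, M\"unster, 2020,
arXiv:2005.07525.

\bibitem{KP} D.~Karp and E.~Prilepkina, Hypergeometric functions as generalized
Stieltjes transforms, arXiv:1112.5769.

\bibitem{KS} D.~Karp and S.~M.~Sitnik, Inequalities and monotonicity of ratios
for generalized hypergeometric function, \emph{J.\ Approx.\ Theory} 161 (2009)
337--352.

\bibitem{Koo} T.~H.~Koornwinder, Fractional integral and generalized Stieltjes
transforms for hypergeometric functions as transmutation operators,
\emph{SIGMA} 11 (2015) 074, arXiv:1504.08144.

\bibitem{Mehler} F.~G.~Mehler, Ueber eine mit den Kugel- und Cylinderfunctionen
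verwandte Function und ihre Anwendung in der Theorie der
Elektricit\"atsvertheilung, \emph{Math.\ Ann.} 18 (1881) 161--194.

\bibitem{Yaf} D.~R.~Yafaev, A commutator method for the diagonalization of
Hankel operators, arXiv:1009.1391.

\end{thebibliography}

\end{document}
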